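\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\rms}{\mathrm{rms}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sample}{\mathsf{Sample}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Move}{\mathsf{Move}}

\begin{document}
\title{Parallel Map Isomorphism with Short Straight-Line Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that isomorphism of maps of arbitrary genus can be decided in logarithmic time and nearly linear work on a randomized CREW PRAM. Earlier algorithms with polylogarithmic time use quadratic work, or about $n^{3/2}$ work for planar maps. We obtain the same bounds for simultaneous conjugacy of transitive tuples of permutations, for state equivalence in permutation automata, and for deciding whether a permutation group contains the alternating group. The main tool is a random straight-line program of logarithmic depth and polylogarithmic length that connects every orbit of a permutation group by paths of logarithmic length, whatever the order of the group.
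\end{abstract}

\section{Introduction}
A \emph{map} is a connected graph embedded in a closed surface so that every face is a disc. A map is described by three involutions on its set of \emph{flags}, of which there are four per edge. The involutions generate a transitive group, and an isomorphism of maps is a bijection of flags that commutes with them. Tuples of permutations also describe covering graphs, coset tables, triangulated manifolds, and reversible automata. This paper is about parallel algorithms for such tuples whose total number of operations, or \emph{work}, is close to the input size. We write $xg$ for the image of a point $x$ under a permutation $g$, and consider three problems.

\begin{description}
\item[Simultaneous conjugacy.] We are given permutations $a_1,\ldots,a_d$ of a set $\Omega_1$ and $b_1,\ldots,b_d$ of a set $\Omega_2$. Both sets have $n$ points, and each tuple generates a transitive group. Find a bijection $\varphi$ with $\varphi(xa_j)=\varphi(x)b_j$ for all $x$ and $j$, or report that none exists. Map isomorphism is a special case with $d=3$.

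\item[State equivalence.] We are given a finite automaton with $n$ states in which each of the $d$ letters permutes the states. Partition the states according to the language that they accept.

\item[Multiple transitivity.] We are given $d$ permutations of $n$ points. For a fixed $q$, decide whether the group they generate is transitive on the $q$-tuples of distinct points.
\end{description}

For constant $d$, we solve each of these problems in $O(\log n)$ time with $n\log^{O(1)}n$ work. Nothing is assumed about the genus of the map, its diameter, or the group that the permutations generate.

\subsection{Previous Work}
Three lines of work are relevant: algorithms for maps and automata, algorithms for permutation groups, and the sparsification of random walks.

\paragraph{Maps and automata.}
Isomorphism of maps can be decided in linear sequential time on the sphere~\cite{HW74} and on every fixed surface~\cite{KMNZ}. For simultaneous conjugacy, Brodnik, Malni\v{c}, and Po\v{z}ar~\cite{BMP19} improved the classical $O(dn^2)$ bound to $O(n^2\log d/\log n+dn\log n)$. They asked for a strongly subquadratic algorithm~\cite{BMP20}, and Kawarabayashi et al.~\cite{KMNZ} conjectured that none exists for maps of unrestricted genus.

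In parallel, the problem is difficult even when the image of one flag is given, because extending it to the other flags means following paths that may have linear length. The standard remedy is to compute connected components in a graph on all \emph{pairs} of flags, which takes quadratic work. For planar graphs, Gazit and Reif~\cite{GR98} gave a randomized algorithm that, given separator trees, runs in $O(\log n)$ time on $O(n^{3/2}\sqrt{\log n})$ CRCW processors.

The situation for state equivalence is similar. It takes $O(dn\log n)$ sequential time~\cite{Hop71}. It is in NC~\cite{CH92}, again by working with pairs of states, and logarithmic time with nearly linear work is known when there is only one letter~\cite{JR94}.

\paragraph{Permutation groups.}
Long paths can be shortened by adding elements of the generated group $G$ as new generators. Using the cubes of Babai and Szemer\'edi~\cite{BS84}, Babai et al.~\cite{BCFS91} obtain paths of length $O(\log|G|)$ with $O(\log^2|G|)$ multiplications. If uniformly random elements of $G$ are available, then $O(\log n)$ of them give paths of length $O(\log n)$~\cite{CFS90,DS24}. For constant $d$, nearly uniform elements can be produced with $O(\log^5|G|)$ multiplications by a result of Babai~\cite{Bab91}, and with $O(\log^2|G|)$ multiplications by results of Cooperman and Dixon~\cite{Coo02,Dix08}. Random elements also drive the usual tests for whether $G$ contains the alternating group~\cite{Ser03,Ung19}.

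All these bounds grow with $\log|G|$. This quantity is $\Theta(n\log n)$ for almost every pair of permutations, and a single multiplication costs $\Theta(n)$ work. The basic problems on permutation groups are in NC~\cite{BLS87}, but with large polynomial work.

\paragraph{Sparsification.}
Alternately taking a power of a graph and reducing its degree is a well-known way to improve its expansion~\cite{Rei08,RV05,PS14}. In an isomorphism test, the new edges must be respected by an isomorphism that we do not know yet. We therefore want to select whole group elements rather than individual edges. Hsieh et al.~\cite{HLMPZ25}, and independently Basu et al.~\cite{BKLM25}, showed that Cayley graphs can be sparsified in this way. For an action on $n$ points, the number of elements retained in~\cite{HLMPZ25} is polylogarithmic in $n|G|$, so the order of the group enters here too.

\subsection{Our Results}
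We give algorithms that (i) take logarithmic time, (ii) use nearly linear work, and (iii) apply to every group. We know of no earlier algorithm for maps of unrestricted genus with polylogarithmic time and strongly subquadratic work.

The idea is to shorten paths by applying long words in the generators. A word commutes with every isomorphism, so applying the same words to both inputs preserves all isomorphisms between them. Our words have polynomial length. However, their parse trees have logarithmic height and only polylogarithmically many distinct subtrees, so we can evaluate them on a small DAG, that is, by a \emph{straight-line program}. We build this DAG in layers, each consisting of random words in the previous layer. Most of the analysis goes into showing that $O(\log^2 n)$ words per layer always suffice.

Our model is the CREW PRAM with words of $O(\log(dn))$ bits, in which processors can draw uniformly random integers. Permutations are stored as arrays. An algorithm is \emph{zero-error} if it never returns a wrong answer and reports failure with probability $O(1/n)$. Let
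\[
W(d,n)=dn\log n+n\log^5 n\log\log n .
\]
Our main result is the following.

\begin{theorem}\label{thm:iso}
Simultaneous conjugacy of transitive tuples has a zero-error algorithm with $O(\log(dn))$ time and $O(W(d,n))$ work. In particular, isomorphism of maps with $n$ edges and arbitrary genus can be decided in $O(\log n)$ time and $O(n\log^5 n\log\log n)$ work.
\end{theorem}
For fixed $d\ge2$, the time bound for simultaneous conjugacy is optimal in this model, with any number of processors (see Section~\ref{sec:conj}). Simulating the algorithm on one processor shows that the conjecture of~\cite{KMNZ} does not hold for randomized algorithms. The other two problems can be solved within the same bounds.

\begin{theorem}\label{thm:other}
State equivalence in permutation automata has a zero-error algorithm with $O(\log(dn))$ time and $O(W(d,n))$ work. Within these bounds we can also test whether $d$ permutations generate a $q$-transitive group, for fixed $q$, and whether they generate a group containing $A_n$. In these two tests, a negative instance is always rejected and a positive instance is accepted with probability $1-O(1/n)$.
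\end{theorem}

Both theorems rest on a statement about straight-line programs. Let $G$ act on a set $X$. A sequence $g_1,\ldots,g_r\in G$ \emph{covers} $X$ if for every $x\in X$ and every $y$ in the orbit $xG$ there are $e_1,\ldots,e_r\in\{0,1\}$ with $y=xg_1^{e_1}\cdots g_r^{e_r}$.

\begin{theorem}\label{thm:slp}
For all $d$ and $n$ there is a random straight-line program with $d$ inputs, $O(\log n)$ outputs, depth $O(\log(dn))$, and length $O(d\log n+\log^5 n\log\log n)$ that has the following property. If the inputs generate a group acting on a set $X$ of at most $n$ points, then the outputs cover $X$ with probability at least $1-1/n$.
\end{theorem}
The program is chosen without looking at the generators or at the action. Its depth is optimal for constant $d$. Indeed, if the only input is an $n$-cycle, then a product of $r$ outputs of depth $D$ moves a point at most $r2^D$ steps along the cycle.

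\section{Straight-Line Programs and Cubes}\label{sec:slp}
A \emph{straight-line program} is a DAG whose sources are the inputs and the identity. Every other node is the product of two earlier nodes or the inverse of one. The \emph{length} is the number of these other nodes, and the \emph{depth} is the length of a longest path.

In this section and the next, $G=\langle a_1,\ldots,a_d\rangle$ acts on a set $X$ with $|X|\le n$. Since $n$ is only an upper bound, we may assume that it exceeds any fixed constant.

\subsection{Lists and Walks}
An element $g\in G$ acts on functions $f\in\R^X$ by $(gf)(x)=f(xg)$. This represents $G$ by permutation matrices, and the transpose of $g$ is $g^{-1}$. We use the standard inner product and norm on $\R^X$, and $\preceq$ is the positive semidefinite order. Define
\[
\Delta(g)=(g^{-1}-I)(g-I)=2I-g-g^{-1}.
\]
Then $\langle f,\Delta(g)f\rangle=\|gf-f\|^2$ and $0\preceq\Delta(g)\preceq4I$.

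Let $S=(s_1,\ldots,s_k)$ be a list of elements of $G$. A \emph{step} on $S$ is the identity with probability $1/2$, and otherwise a uniformly random entry of $s_1,s_1^{-1},\ldots,s_k,s_k^{-1}$. A \emph{$t$-walk} is a product of $t$ independent steps. The inverse of a $t$-walk is again distributed as a $t$-walk. For a step $s$, define
\[
P=\E\,s,\qquad L=I-P=\frac1{4k}\sum_{i=1}^k\Delta(s_i),\qquad \En(f)=\langle f,Lf\rangle .
\]
The matrix $P$ is symmetric and stochastic, with eigenvalues in $[0,1]$. A $t$-walk takes $x$ to $y$ with probability $P^t(x,y)$. For a $t$-walk $g$, and for every possible value $s$ of a step, we have
\begin{align}
\E\|gf-f\|^2&=2\langle f,(I-P^t)f\rangle\le 2t\,\En(f),\label{eq:walk}\\
\|sf-f\|^2&\le 4k\,\En(f).\label{eq:step}
\end{align}

Let $V$ be the space of functions that sum to zero on every orbit of $G$. This space is invariant under $G$. We assume $V\ne0$, since otherwise every orbit is a single point. Let $\gap(S)$ be the smallest eigenvalue of $L$ on $V$.

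\subsection{Constructing the Program}\label{sec:construction}
Let $k$ be the least power of two with $k\ge 32C\ln^2n$, where $C\ge1$ is the absolute constant of Lemma~\ref{lem:moment}. Let $\ell$ be the least power of two with
\begin{equation}\label{eq:ell}
\ell\ge64\qquad\text{and}\qquad \ell\ge k\log_2^2\ell .
\end{equation}
Thus $\ell=O(k\log^2k)$. Finally, let $J=\lceil\log(4kn^2)/\log(\ell/8)\rceil=O(\log n/\log\log n)$. The program has three steps.

\paragraph{Step 1: Subproducts.} Compute $\lceil16\ln n\rceil$ products $a_1^{e_1}\cdots a_d^{e_d}$, where all exponents are independent random bits. Pad them with identities to obtain a list $S_0$ of $k$ elements.

\paragraph{Step 2: Amplification.} For $j=1,\ldots,J$, let $S_j$ consist of $k$ independent $\ell$-walks on $S_{j-1}$.

\paragraph{Step 3: Sampling.} A \emph{sample} is a $\lceil16\ln n\rceil$-walk on $S_J$. Output $\lceil400\ln n\rceil$ independent samples.

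\medskip
We compute every product by a balanced binary tree. Step 1 then has length $O(d\log n)$ and depth $O(\log d)$. An iteration of Step 2 has length $O(k\ell)$ and depth $1+\log_2\ell$. Hence Step 2 has length $O(\log^5n\log\log n)$ and depth $O(\log n)$, which dominates Step 3. These are the bounds claimed in Theorem~\ref{thm:slp}.

The analysis of Step 1 is the standard argument for random subproducts~\cite{BCFLS95}.

\begin{lemma}\label{lem:start}
With probability at least $1-n^{-3}$ we have $\gap(S_0)\ge1/(4kn^2)$.
\end{lemma}
\begin{proof}
Let $B\subseteq X$ be a set that is not invariant under $G$, and let $a_i$ be the last generator with $Ba_i\ne B$. For any $u\in G$, at most one of $u$ and $ua_i$ stabilizes $B$. The generators after $a_i$ all stabilize $B$. Therefore a random subproduct $h$ has $Bh\ne B$ with probability at least $1/2$.

Add the subproducts one at a time. Call an orbit of the subgroup generated so far \emph{incomplete} if it is not an orbit of $G$. Each incomplete orbit that the next subproduct fails to stabilize is merged with at least one other. So the expected number of incomplete orbits is multiplied by at most $3/4$ each time. The probability that one remains at the end is at most $n(3/4)^{16\ln n}\le n^{-3}$.

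Suppose that none remains, and let $f\in V$ be a unit vector. Some point $x$ has $|f(x)|\ge n^{-1/2}$, and some $y\in xG$ has $f(x)f(y)\le0$. These points are joined by a simple path with fewer than $n$ edges of the form $\{v,vs_i\}$. The Cauchy--Schwarz inequality along this path gives $\sum_i\|s_if-f\|^2\ge(f(x)-f(y))^2/n\ge1/n^2$.
\end{proof}

The next lemma says that an iteration of Step 2 increases the gap, although the list keeps its size. We prove it in Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:amplify}
Let $S$ be a list of $k$ elements with gap $\gamma>0$, and let $S'$ consist of $k$ independent $\ell$-walks on $S$. With probability at least $1-n^{-3}$ we have $\gap(S')\ge\min(\ell\gamma,1)/8$.
\end{lemma}

Call a random element $g\in G$ \emph{flat} on $X$ if $\Pr[xg=y]\ge1/(2|xG|)$ for all $x\in X$ and $y\in xG$.

\begin{corollary}\label{cor:flat}
With probability at least $1-n^{-2}$, the list $S_J$ is such that a sample is flat on $X$.
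\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:start} and~\ref{lem:amplify}, except with probability $(J+1)n^{-3}\le n^{-2}$, every $j\le J$ satisfies
\[
\gap(S_j)\ge\min\Bigl(\frac{(\ell/8)^j}{4kn^2},\frac18\Bigr).
\]
In particular $\gap(S_J)\ge1/8$. Let $x$ and $y$ lie in an orbit $O$. The indicator function of $y$ is $\mathbf 1_O/|O|$ plus a vector in $V$ of norm at most one. Thus the probability that a sample takes $x$ to $y$ differs from $1/|O|$ by at most $(7/8)^{16\ln n}\le n^{-2}\le1/(2|O|)$.
\end{proof}

\subsection{Cubes}
The set of products $g_1^{e_1}\cdots g_r^{e_r}$ is the \emph{cube} of $g_1,\ldots,g_r$. Flat elements are enough for the usual doubling argument~\cite{CFS90}.

\begin{lemma}\label{lem:cube}
A sequence of $r=\lceil400\ln n\rceil$ independent flat elements covers $X$ with probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
Fix a point $x$ with orbit $O$. Let $B_0=\{x\}$ and $B_i=B_{i-1}\cup B_{i-1}g_i$. We need $B_r=O$. Condition on $g_1,\ldots,g_{i-1}$, and write $B=B_{i-1}$ and $\mu=\min(|B|,|O\setminus B|)$. The number $|Bg_i\setminus B|$ is at most $\mu$, and its expectation is at least $|B||O\setminus B|/(2|O|)\ge\mu/4$. Hence it is at least $\mu/8$ with probability at least $1/8$. Call this event a success.

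If $|B|\le|O|/2$, a success multiplies $|B|$ by at least $9/8$. Otherwise it multiplies $|O\setminus B|$ by at most $7/8$. So $25\ln n$ successes suffice to reach $O$. The number of successes dominates a binomial variable with mean at least $50\ln n$. By the Chernoff bound it is below $25\ln n$ with probability at most $n^{-6}$. A union bound over $x$ finishes the proof.
\end{proof}

Corollary~\ref{cor:flat} and Lemma~\ref{lem:cube} give Theorem~\ref{thm:slp}, once Lemma~\ref{lem:amplify} is proved.

\section{Expansion Analysis}\label{sec:analysis}
Fix a list $S$ of $k$ elements with positive gap, and a power of two $\ell$ satisfying~\eqref{eq:ell}. The particular value of $k$ is not used until Section~\ref{sec:sampling}, and all constants before that point are independent of $k$ and $\ell$.

Let $M=I-P^\ell$. An $\ell$-walk $g$ has $\E\Delta(g)=2M$. Our aim is to bound the second moment of $\Delta(g)$, relative to this mean, by $O(\log n)$. A bound proportional to $k$ would not do, because the list would then have to grow by a logarithmic factor in every iteration.

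The difficulty lies in the small eigenvalues of $L$. Let $A$ be the symmetric matrix that acts on the $\lambda$-eigenspace of $L$ as multiplication by $(\ell\lambda)^{-1/2}$ if $0<\lambda\le1/\ell$, and as zero otherwise. It commutes with $P$, and for every $z\in\R^X$,
\begin{equation}\label{eq:A}
\En(Az)\le\|z\|^2/\ell .
\end{equation}

\subsection{Entropy Bounds for a Single Walk}
The endpoint of a walk has entropy at most $\ln n$, so it cannot depend strongly on many of the steps. We turn this into a bound on differences of functions by way of the Hellinger distance. This technique comes from the study of harmonic functions~\cite{EK10,BDKY15}.

For $t\ge0$, a value $s$ of a step, and $x\in X$, define
\[
h_{t,s}(x)=\Bigl(\sum_{y}\bigl(\sqrt{P^t(xs,y)}-\sqrt{P^{t+1}(x,y)}\bigr)^2\Bigr)^{1/2},
\qquad
c(x)=\sum_{t=0}^{k-1}\E_s\,h_{t,s}(x)^2 .
\]
The function $c$ can be large at individual points, but it is small on average along a walk from any starting point.

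\begin{lemma}\label{lem:entropy}
For every $t\ge1$ and $x\in X$ we have $\sum_{i=0}^{t-1}(P^ic)(x)\le(t+k)\ln n$.
\end{lemma}
\begin{proof}
Let $H_j(x)$ be the entropy of the distribution $P^j(x,\cdot)$, in natural units. Then $H_0=0$ and $0\le H_j\le\ln n$. For distributions $p$ and $p'$, the Kullback--Leibler divergence $D(p\|p')$ is at least $\sum_y(\sqrt{p(y)}-\sqrt{p'(y)})^2$. Since $P^{j+1}(x,\cdot)=\E_sP^j(xs,\cdot)$, we get
\[
\E_s\,h_{j,s}(x)^2\le\E_s\,D\bigl(P^j(xs,\cdot)\,\big\|\,P^{j+1}(x,\cdot)\bigr)=H_{j+1}(x)-(PH_j)(x).
\]
Let $F=H_0+\cdots+H_{k-1}$, so that $0\le F\le k\ln n$. Summing over $j<k$ gives the pointwise inequality $c\le H_k+(I-P)F$. Because $P$ preserves pointwise inequalities,
\[
\sum_{i=0}^{t-1}P^ic\le\sum_{i=0}^{t-1}P^iH_k+F-P^tF\le t\ln n+k\ln n.\qedhere
\]
\end{proof}

Next we show that $c$ controls the fluctuation caused by one step.

\begin{lemma}\label{lem:onestep}
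For a step $s$ and every $u\in\R^X$,
\[
\E\|A(s-P)u\|^2\le\frac{112}{\ell}\sum_xc(x)u(x)^2 .
\]
\end{lemma}
\begin{proof}
Fix a value of $s$, a function $f$, and $0\le t<k$. The rows of $P^t$ and $P^{t+1}$ sum to one, so
\[
\bigl((s-P)P^tf\bigr)(x)=\sum_y\bigl(P^t(xs,y)-P^{t+1}(x,y)\bigr)\bigl(f(y)-f(x)\bigr).
\]
Factor each difference of probabilities as $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$. By the Cauchy--Schwarz inequality, the sum has absolute value at most $h_{t,s}(x)\,w_t(x)$, where $w_t(x)\ge0$ and
\[
w_t(x)^2=2\sum_y\bigl(P^t(xs,y)+P^{t+1}(x,y)\bigr)\bigl(f(y)-f(x)\bigr)^2 .
\]
Let $g$ be a $t$-walk and $g'$ a $(t+1)$-walk. We have $\|sgf-f\|^2\le2\|gf-f\|^2+2\|sf-f\|^2$. So by~\eqref{eq:walk} and~\eqref{eq:step},
\[
\sum_xw_t(x)^2=2\,\E_g\|sgf-f\|^2+2\,\E_{g'}\|g'f-f\|^2\le\bigl(8t+16k+4(t+1)\bigr)\En(f)\le28k\,\En(f).
\]
Let $Q=\frac1k\sum_{t<k}P^t$. Applying the Cauchy--Schwarz inequality to the sum over all pairs $(t,x)$ gives
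\begin{equation}\label{eq:dual}
\langle u,(s-P)Qf\rangle^2\le28\,\En(f)\sum_xu(x)^2\sum_{t<k}h_{t,s}(x)^2 .
\end{equation}

On an eigenspace of $L$ with $\lambda\le1/\ell\le1/k$, the eigenvalue of $Q$ is at least $1-(k-1)\lambda/2\ge1/2$. Thus for every unit vector $z$ we can write $Az=Qf$ with $\En(f)\le4\En(Az)\le4/\ell$, by~\eqref{eq:A}. For this $f$, the left side of~\eqref{eq:dual} equals $\langle A(s^{-1}-P)u,z\rangle^2$. Maximizing over $z$ yields
\[
\|A(s^{-1}-P)u\|^2\le\frac{112}{\ell}\sum_xu(x)^2\sum_{t<k}h_{t,s}(x)^2 .
\]
Now average over $s$, which has the same distribution as $s^{-1}$.
\end{proof}

Combining the two lemmas gives a bound for a whole walk. For a random vector $Y$ write $\rms(Y)=(\E\|Y\|^2)^{1/2}$, which satisfies the triangle inequality. Define
\[
\kappa_t=\sqrt{113\,(t+k)\ln n/\ell}\,.
\]

\begin{lemma}\label{lem:manysteps}
If $g$ is a $t$-walk with $1\le t\le\ell$, then $\rms\bigl(A(g-I)u\bigr)\le\kappa_t\|u\|$ for every $u\in\R^X$.
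\end{lemma}
\begin{proof}
Write $g=s^{(t)}\cdots s^{(1)}$ with independent steps, and let $u_0=u$ and $u_i=s^{(i)}u_{i-1}$. Then
\[
A(g-I)u=A(P^t-I)u+\sum_{i=1}^tP^{t-i}A\bigl(s^{(i)}-P\bigr)u_{i-1}.
\]
The first term is deterministic. Its squared norm is at most $(t/\ell)\|u\|^2$, because
\[
\frac{(1-(1-\lambda)^t)^2}{\ell\lambda}\le\frac{t^2\lambda}{\ell}\le\frac t\ell\qquad\text{for }0<\lambda\le1/\ell .
\]
The $i$th term of the sum has mean zero given $s^{(1)},\ldots,s^{(i-1)}$. Hence the expected squared norms of all the terms add up.

Let $u^2$ be the pointwise square of $u$. Then $\E\,u_i(x)^2=(P^iu^2)(x)$. Since $P$ is a symmetric contraction, Lemmas~\ref{lem:onestep} and~\ref{lem:entropy} bound the contribution of the sum by
\[
\frac{112}\ell\sum_{i=0}^{t-1}\langle c,P^iu^2\rangle=\frac{112}\ell\Bigl\langle\sum_{i=0}^{t-1}P^ic,\;u^2\Bigr\rangle\le\frac{112\,(t+k)\ln n}{\ell}\,\|u\|^2 .
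\]
Adding the first term proves the lemma.
\end{proof}

\subsection{The Second Moment}
On the $\lambda$-eigenspace of $L$, the eigenvalue of $M$ satisfies
\begin{equation}\label{eq:M}
\tfrac12\min(\ell\lambda,1)\le1-(1-\lambda)^\ell\le\min(\ell\lambda,1).
\end{equation}
In particular $M$ is positive definite on $V$, and we take $M^{-1/2}$ on that space.

\begin{lemma}\label{lem:moment}
There is an absolute constant $C\ge1$ such that, for an $\ell$-walk $g$ and every $f\in V$,
\[
\E\|M^{-1/2}\Delta(g)f\|^2\le C\ln n\cdot\langle f,Mf\rangle .
\]
\end{lemma}
\begin{proof}
Scale $f$ so that $\langle f,Mf\rangle=1$. By~\eqref{eq:M}, every $u\in V$ has $\|M^{-1/2}u\|^2\le2\|Au\|^2+2\|u\|^2$. Also $\Delta(g)^2\preceq4\Delta(g)$, so $\E\|\Delta(g)f\|^2\le8$. It therefore suffices to show that $\rms(A\Delta(g)f)=O(\sqrt{\ln n})$.

Write $f=f_0+f_1$, where $f_0$ is the component in the eigenspaces of $L$ with $\lambda\le1/\ell$. By~\eqref{eq:M} we have $\ell\,\En(f_0)\le2$ and $\|f_1\|^2\le2$. Since $\Delta(g)=-(g-I)-(g^{-1}-I)$, Lemma~\ref{lem:manysteps} gives
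\[
\rms\bigl(A\Delta(g)f_1\bigr)\le2\kappa_\ell\|f_1\|=O(\sqrt{\ln n}).
\]
The vector $A\Delta(g)f_0$ has mean $2AMf_0$. The upper bound in~\eqref{eq:M} gives $\|AMf_0\|^2\le\langle f_0,Mf_0\rangle\le1$. It remains to bound the deviation from this mean.

For a $t$-walk $v$, let $\sigma_t=\rms\bigl(A\Delta(v)f_0-\E A\Delta(v)f_0\bigr)$. We bound $\sigma_\ell$ by repeatedly doubling $t$.

\paragraph{Base case.} By~\eqref{eq:step} and~\eqref{eq:A}, the matrix $(s-I)A$ has operator norm at most $\sqrt{4k/\ell}\le2$ for every value $s$ of a step. So does its transpose $A(s^{-1}-I)$. Hence, by~\eqref{eq:walk},
\[
\sigma_1\le\rms\bigl(A(s^{-1}-I)(s-I)f_0\bigr)\le\sqrt{8\,\En(f_0)} .
\]

\paragraph{Doubling.} Let $t\le\ell/2$, and let $v$ and $w$ be independent $t$-walks. Expanding both sides shows that
\[
\Delta(vw)=\Delta(v)+\Delta(w)-(v-I)(w-I)-(w^{-1}-I)(v^{-1}-I).
\]
Multiply by $A$ on the left and by $f_0$ on the right. The first two terms are independent, so their sum has deviation $\sqrt2\,\sigma_t$. For the third term, condition on $w$ and apply Lemma~\ref{lem:manysteps} to $u=(w-I)f_0$. Together with~\eqref{eq:walk}, this gives
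\[
\rms\bigl(A(v-I)(w-I)f_0\bigr)\le\kappa_t\sqrt{2t\,\En(f_0)} .
\]
The fourth term has the same bound, since $w^{-1}$ and $v^{-1}$ are independent $t$-walks. Subtracting the mean of a random vector does not increase its $\rms$. Therefore
\[
\frac{\sigma_{2t}}{\sqrt{2t}}\le\frac{\sigma_t}{\sqrt t}+2\kappa_t\sqrt{\En(f_0)} .
\]

\medskip
Sum this inequality over $t=1,2,4,\ldots,\ell/2$. By~\eqref{eq:ell},
\[
\sum_t\kappa_t\le\sqrt{113\ln n}\,\Bigl(\sum_t\sqrt{t/\ell}+\sqrt{k/\ell}\,\log_2\ell\Bigr)\le4\sqrt{113\ln n}.
\]
We conclude that $\sigma_\ell\le\sqrt{\ell\,\En(f_0)}\,\bigl(\sqrt8+8\sqrt{113\ln n}\bigr)=O(\sqrt{\ln n})$.
\end{proof}

\subsection{Sampling the New List}\label{sec:sampling}
We can now prove Lemma~\ref{lem:amplify}. We use the method of Ahlswede and Winter~\cite{AW02}. We only need the lower tail, and for this a second moment bound suffices (see also~\cite{Oli16}).

Let $S'=(g_1,\ldots,g_k)$ and $K=C\ln n$. On the space $V$, define
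\[
Y_i=\tfrac12M^{-1/2}\Delta(g_i)M^{-1/2}.
\]
These operators are independent and positive semidefinite, and $\E Y_i=I$. Applying Lemma~\ref{lem:moment} to $f=M^{-1/2}z$ gives $\E\|Y_iz\|^2\le K\|z\|^2$, that is, $\E Y_i^2\preceq KI$. Let $\theta=1/(2K)$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
\E\,e^{-\theta Y_i}\preceq(1-\theta+\theta^2K/2)\,I\preceq e^{-3\theta/4}I .
\]
The Golden--Thompson inequality states that $\tr\,e^{U+U'}\le\tr(e^Ue^{U'})$ for symmetric $U$ and $U'$. Using it to remove one $Y_i$ at a time, we obtain
\[
\E\,\tr\exp\Bigl(-\theta\sum_{i=1}^kY_i\Bigr)\le ne^{-3\theta k/4}.
\]
If $\sum_iY_i$ has an eigenvalue below $k/2$, then this trace exceeds $e^{-\theta k/2}$. By Markov's inequality, that happens with probability at most $ne^{-k/(8K)}$. This is at most $n^{-3}$, because $k\ge32C\ln^2n$. In the remaining case,
\[
\frac1{4k}\sum_{i=1}^k\Delta(g_i)=\frac1{2k}M^{1/2}\Bigl(\sum_{i=1}^kY_i\Bigr)M^{1/2}\succeq\frac M4\qquad\text{on }V .
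\]
By~\eqref{eq:M} we get $\gap(S')\ge\min(\ell\gamma,1)/8$. This proves Lemma~\ref{lem:amplify}, and with it Theorem~\ref{thm:slp}.

\section{Parallel Algorithms}
We turn to Theorems~\ref{thm:iso} and~\ref{thm:other}. Let $G$ be generated by $d$ permutations of a set $\Omega$ with $n$ or $2n$ points, and let $q$ be a constant. For certain subgroups $H$ of $G$ we provide three procedures.

\begin{description}
\item[$\Sample(H)$:] Return a fresh random element of $H$.
\item[$\Tree(H,\alpha)$:] Build a tree of height $O(\log n)$ on the orbit $\alpha H$, rooted at $\alpha$.
\item[$\Move(\beta)$:] Given a point $\beta$ of this tree, return an element $u_\beta\in H$ with $\alpha u_\beta=\beta$.
\end{description}

Such trees are known as Schreier trees, and their use for passing to a stabilizer is classical~\cite{Ser03}.

\subsection{The Data Structure}
Apply Steps 1 and 2 of Section~\ref{sec:construction} to the coordinatewise action of $G$ on $X=\Omega^q$, with $|\Omega|^q$ in place of $n$. The program does not depend on the action, so we evaluate it only on $\Omega$, and we store the list $S_J$. A product or an inverse takes $O(1)$ time and $O(n)$ work. This preprocessing therefore takes $O(\log(dn))$ time and $O(W(d,n))$ work.

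\paragraph{Sample.} We implement $\Sample(G)$ as in Step 3, in $O(\log n)$ time and $O(n\log n)$ work. By Corollary~\ref{cor:flat}, except with probability $n^{-2}$ over the preprocessing, the result is flat on $\Omega^q$. An element that is flat on $\Omega^q$ is also flat on shorter tuples, as we see by repeating a coordinate.

\paragraph{Tree.} Call $\Sample(H)$ in parallel to get $g_1,\ldots,g_r$, where $r=\lceil400\ln|\Omega|\rceil$. Start from the root $\alpha$. In round $i$, each point $\beta$ outside the tree checks whether $\beta g_i^{-1}$ was in the tree before the round. If so, $\beta$ becomes its child, along an edge labeled $g_i$. A round takes $O(1)$ time and $O(n)$ work. The tree always lies within $\alpha H$. If the samples are flat on $\Omega$ as elements of $H$, then by Lemma~\ref{lem:cube} the tree contains all of $\alpha H$ with probability at least $1-n^{-2}$.

\paragraph{Move.} Follow the parent pointers from $\beta$, and multiply the labels on the path from $\alpha$ to $\beta$. This takes $O(\log n)$ time and $O(n\log n)$ work.

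\medskip
The next lemma gives us $\Sample$ for the stabilizer $H_\alpha$ of $\alpha$ in $H$.

\begin{lemma}\label{lem:sift}
Fix a tree containing all of $\alpha H$, and let $g\in H$ be flat on $\Omega^{j+1}$. Then $gu_{\alpha g}^{-1}$ lies in $H_\alpha$, and as an element of $H_\alpha$ it is flat on $\Omega^j$.
\end{lemma}
\begin{proof}
The element fixes $\alpha$ by the definition of $u_{\alpha g}$. Let $x\in\Omega^j$ and $y\in xH_\alpha$. We have $xgu_{\alpha g}^{-1}=y$ exactly when $(\alpha,x)g=(\beta,yu_\beta)$ for some $\beta\in\alpha H$. These $|\alpha H|$ events are disjoint. Each tuple $(\beta,yu_\beta)=(\alpha,y)u_\beta$ lies in the $H$-orbit of $(\alpha,x)$, which has size $|\alpha H||xH_\alpha|$. The probabilities of the events therefore sum to at least $1/(2|xH_\alpha|)$.
\end{proof}

Thus $\Sample(H_\alpha)$ consists of one call to $\Sample(H)$ and one call to $\Move$. After stabilizing a constant number of points, a sample still takes $O(\log n)$ time and $O(n\log n)$ work, and a tree takes $O(\log n)$ time and $O(n\log^2n)$ work.

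\subsection{Implementation of the Algorithms}
After the preprocessing, each algorithm below uses $O(\log(dn))$ time and $O(dn+n\log^2n)$ work.

\subsubsection{Simultaneous Conjugacy}\label{sec:conj}
Let $\Omega$ be the disjoint union of $\Omega_1$ and $\Omega_2$. Let the $j$th generator of $G$ act as $a_j$ on $\Omega_1$ and as $b_j$ on $\Omega_2$. Fix $\alpha\in\Omega_1$.

There is a solution with $\varphi(\alpha)=\beta$ if and only if $G_\alpha$ fixes $\beta$. Indeed, a solution commutes with $G$, so the condition is necessary. Conversely, if the condition holds, then $\alpha g\mapsto\beta g$ is well defined and commutes with $G$. This map is onto by transitivity, and hence it is a bijection.

We preprocess with $q=2$ and continue in two steps.

\paragraph{Step 1: Find the Image of $\alpha$.} Compute $\Tree(G,\alpha)$, and report failure unless it contains all of $\Omega_1$. Call $\Sample(G_\alpha)$ in parallel $\lceil8\ln n\rceil$ times. If no point of $\Omega_2$ is fixed by all these samples, answer that there is no solution. Otherwise let $\beta$ be such a point.

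\paragraph{Step 2: Extend and Verify.} Set $\varphi(\alpha)=\beta$ and replay the rounds that built the tree. When $xg_i$ becomes a child of $x$, set $\varphi(xg_i)=\varphi(x)g_i$. Then check that $\varphi(xa_j)=\varphi(x)b_j$ for all $x$ and $j$. Return $\varphi$ if this holds, and report failure otherwise.

\medskip
A negative answer is correct because all the samples lie in $G_\alpha$. A returned map has an invariant image, so it is a bijection and hence a solution.

To bound the failure probability, suppose that the preprocessing and the tree construction succeed. Consider a point of $\Omega_2$ whose $G_\alpha$-orbit has size $m\ge2$. By Lemma~\ref{lem:sift}, a sample moves it with probability at least $(m-1)/(2m)\ge1/4$. The probability that some such point is fixed by all samples is at most $n(3/4)^{8\ln n}\le1/n$. Outside this event, any point $\beta$ chosen in Step 1 is fixed by $G_\alpha$, and Step 2 computes the solution $\alpha g\mapsto\beta g$. This proves Theorem~\ref{thm:iso}.

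\paragraph{Optimality.} Computing the OR of $m$ bits with bounded error takes $\Omega(\log m)$ time on a randomized CREW PRAM, with any number of processors~\cite{DKR94}. Given such bits, let $a$ be the cycle $(1\,2\,\cdots\,2m)$. Let $b$ exchange $2i-1$ and $2i$ whenever the $i$th bit is one, and fix all other points. Both arrays can be filled in constant time. The pairs $(a,b)$ and $(a,\mathrm{id})$ are conjugate exactly when all the bits are zero. So simultaneous conjugacy requires $\Omega(\log n)$ time.

\subsubsection{State Equivalence}
Let $\Omega$ be the set of states, and let $\chi:\Omega\to\{0,1\}$ indicate the accepting states. Since $G$ is finite, each of its elements is induced by a word in the letters. Thus $x$ and $y$ are equivalent exactly when $\chi(xg)=\chi(yg)$ for all $g\in G$. Apply Theorem~\ref{thm:slp} to the action on $\Omega^2$, again evaluating the program only on $\Omega$. Let $g_1,\ldots,g_r$ be the outputs.

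\paragraph{Step 1: Compute Fingerprints.} Find a prime $p$ with $\sqrt n\le p\le2\sqrt n$ by parallel trial division. Choose $\rho_1,\ldots,\rho_r$ independently and uniformly modulo $p$. Set $z_r=\chi$, and for $i=r,\ldots,1$ compute
\[
z_{i-1}(x)=z_i(x)+\rho_i\,z_i(xg_i)\bmod p
\]
for all states $x$. Do this eight times with independent choices of the $\rho_i$. The \emph{fingerprint} of $x$ consists of the eight values of $z_0(x)$.

\paragraph{Step 2: Sort and Verify.} Sort the states by fingerprint, in $O(\log n)$ time and $O(n\log n)$ work~\cite{Col88}. For any two consecutive states with equal fingerprints, check that they agree on $\chi$ and that their successors under each letter have equal fingerprints. If all checks pass, return the partition by fingerprints. Otherwise report failure.

\medskip
Unfolding the recurrence gives
\[
z_0(x)=\sum_{e\in\{0,1\}^r}\chi\bigl(xg_1^{e_1}\cdots g_r^{e_r}\bigr)\,\rho_1^{e_1}\cdots\rho_r^{e_r}\bmod p .
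\]
So equivalent states always have equal fingerprints. If the checks pass, then states with equal fingerprints are equivalent, by induction on the length of a word. A returned partition is therefore correct.

Now suppose that $g_1,\ldots,g_r$ cover $\Omega^2$, and let $x$ and $y$ be inequivalent. Some pair in the orbit of $(x,y)$ has exactly one accepting state. Hence $z_0(x)-z_0(y)$ is a nonzero polynomial of degree at most $r$ in the $\rho_i$. By the Schwartz--Zippel lemma it vanishes with probability at most $r/p$. The probability that any two inequivalent states share a fingerprint is thus at most $n^2(r/p)^8=O(1/n)$. Outside this event all checks pass.

\subsubsection{Multiple Transitivity}
Choose distinct points $\alpha_1,\ldots,\alpha_q$, and let $H_i$ be the pointwise stabilizer of $\alpha_1,\ldots,\alpha_{i-1}$ in $G$. The group is $q$-transitive if and only if $|\alpha_iH_i|=n-i+1$ for every $i\le q$.

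For $i=1,\ldots,q$ we compute $\Tree(H_i,\alpha_i)$, and reject if it has fewer than $n-i+1$ points. Otherwise the tree is the whole orbit, and Lemma~\ref{lem:sift} provides $\Sample(H_{i+1})$. We accept if we never reject.

Each tree lies within its orbit, so acceptance is always correct. Suppose that $G$ is $q$-transitive and that the preprocessing succeeds. By induction, if we reach index $i$, then $\Sample(H_i)$ is flat on $\Omega^{q-i+1}$. So we reject at that index with probability at most $n^{-2}$.

Finally, by the classification of finite simple groups, every $6$-transitive group of degree $n$ contains $A_n$~\cite{Cam81}. Conversely, $A_n$ is $6$-transitive for $n\ge8$. Testing for $A_n$ is therefore the case $q=6$, and Theorem~\ref{thm:other} follows. The classification is not used anywhere else in the paper.

\section{Conclusion and Open Problems}
A straight-line program of logarithmic depth and polylogarithmic length suffices to shorten all paths in any group action on $n$ points. This gives logarithmic time and nearly linear work for isomorphism of maps of any genus, and for several other problems on permutations. The following questions remain.
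\begin{itemize}
\item Our algorithms are randomized. Can polylogarithmic time and nearly linear work be achieved deterministically?
\item For constant $d$, the length in Theorem~\ref{thm:slp} is $O(\log^5n\log\log n)$, while the $n$-cycle only forces $\Omega(\log n)$. Shorter programs of the same depth would directly reduce the work.
\item Theorem~\ref{thm:iso} compares two transitive tuples. It does not produce a canonical form, and it does not handle tuples with many orbits. We do not know whether either can be done in logarithmic time with nearly linear work.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AW02} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 48(3), 2002.

\bibitem{Bab91} L.~Babai. Local expansion of vertex-transitive graphs and random generation in finite groups. In \emph{Proc. STOC}, 1991.

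\bibitem{BCFLS95} L.~Babai, G.~Cooperman, L.~Finkelstein, E.~Luks, and \'A.~Seress. Fast Monte Carlo algorithms for permutation groups. \emph{J. Comput. Syst. Sci.}, 50(2), 1995.

\bibitem{BCFS91} L.~Babai, G.~Cooperman, L.~Finkelstein, and \'A.~Seress. Nearly linear time algorithms for permutation groups with a small base. In \emph{Proc. ISSAC}, 1991.

\bibitem{BLS87} L.~Babai, E.~Luks, and \'A.~Seress. Permutation groups in NC. In \emph{Proc. STOC}, 1987.

\bibitem{BS84} L.~Babai and E.~Szemer\'edi. On the complexity of matrix group problems I. In \emph{Proc. FOCS}, 1984.

\bibitem{BKLM25} A.~Basu, P.~K. Kothari, Y.~P. Liu, and R.~Meka. Sparsifying sums of positive semidefinite matrices. Preprint, 2025.

\bibitem{BDKY15} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 43(5), 2015.

\bibitem{BMP19} A.~Brodnik, A.~Malni\v{c}, and R.~Po\v{z}ar. The simultaneous conjugacy problem in the symmetric group. arXiv:1907.07889, 2019.

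\bibitem{BMP20} A.~Brodnik, A.~Malni\v{c}, and R.~Po\v{z}ar. A subquadratic algorithm for the simultaneous conjugacy problem. arXiv:2007.05870, 2020.

\bibitem{Cam81} P.~J. Cameron. Finite permutation groups and finite simple groups. \emph{Bull. London Math. Soc.}, 13(1), 1981.

\bibitem{CH92} S.~Cho and D.~T. Huynh. The parallel complexity of coarsest set partition problems. \emph{Inform. Process. Lett.}, 42(2), 1992.

\bibitem{Col88} R.~Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 17(4), 1988.

\bibitem{Coo02} G.~Cooperman. Towards a practical, theoretically sound algorithm for random generation in finite groups. arXiv:math/0205203, 2002.

\bibitem{CFS90} G.~Cooperman, L.~Finkelstein, and N.~Sarawagi. A random base change algorithm for permutation groups. In \emph{Proc. ISSAC}, 1990.

\bibitem{DKR94} M.~Dietzfelbinger, M.~Kuty{\l}owski, and R.~Reischuk. Exact lower time bounds for computing Boolean functions on CREW PRAMs. \emph{J. Comput. Syst. Sci.}, 48(2), 1994.

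\bibitem{Dix08} J.~D. Dixon. Generating random elements in finite groups. \emph{Electron. J. Combin.}, 15, R94, 2008.

\bibitem{DS24} D.~Dona and L.~Sabatini. The diameter of random Schreier graphs. arXiv:2406.16733, 2024.

\bibitem{EK10} A.~Erschler and A.~Karlsson. Homomorphisms to $\R$ constructed from random walks. \emph{Ann. Inst. Fourier}, 60(6), 2010.

\bibitem{GR98} H.~Gazit and J.~H. Reif. A randomized parallel algorithm for planar graph isomorphism. \emph{J. Algorithms}, 28(2), 1998.

\bibitem{Hop71} J.~E. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}. Academic Press, 1971.

\bibitem{HW74} J.~E. Hopcroft and J.~K. Wong. Linear time algorithm for isomorphism of planar graphs. In \emph{Proc. STOC}, 1974.

\bibitem{HLMPZ25} J.-T. Hsieh, D.~Z. Lee, S.~Mohanty, A.~Putterman, and R.~Y. Zhang. Sparsifying Cayley graphs on every group. arXiv:2508.08078, 2025.

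\bibitem{JR94} J.~J\'aJ\'a and K.~W. Ryu. An efficient parallel algorithm for the single function coarsest partition problem. \emph{Theoret. Comput. Sci.}, 129(2), 1994.

\bibitem{KMNZ} K.~Kawarabayashi, B.~Mohar, R.~Nedela, and P.~Zeman. Automorphism groups of maps in linear time. arXiv:2008.01616, 2020.

\bibitem{Oli16} R.~I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields}, 166, 2016.

\bibitem{PS14} R.~Peng and D.~A. Spielman. An efficient parallel solver for SDD linear systems. In \emph{Proc. STOC}, 2014.

\bibitem{Rei08} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM}, 55(4), 2008.

\bibitem{RV05} E.~Rozenman and S.~Vadhan. Derandomized squaring of graphs. In \emph{Proc. RANDOM}, 2005.

\bibitem{Ser03} \'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.

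\bibitem{Ung19} W.~R. Unger. Fast detection of giant permutation groups. arXiv:1905.09431, 2019.

\end{thebibliography}

\end{document}
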